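# Signatures Learn Fast When Used Recursively: Near-Parametric Path Regression for Controlled Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**: In many regression problems an observed path drives a hidden state, and the response is a noisy reading of that state at a terminal time. We study how fast such a response can be learned from $n$ paths with one label each. The input is an unknown elliptic diffusion, and the state solves an unknown controlled differential equation on an unknown compact manifold. We first show that no method based on a polynomial-size dictionary chosen without the labels attains a common polynomial rate, even for analytic systems with a one-dimensional state. This covers Signature-OLS, Signature-LASSO and signature kernel regression. We then construct an estimator that alternates signatures with least squares along a sequence of time windows. For any prescribed $\delta>0$ it uses $O(n^{1+\delta})$ operations, and its mean squared error is $n^{-1+o(1)}$ for every real-analytic system and for an open dense set of smooth systems. In the analytic case no observability or stability condition is needed.

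## 1 Introduction

A response that depends on a path is often produced by a system with memory. Controlled differential equations (CDEs) are the standard model of such systems. They are also the original reason for using signatures as regressors, because iterated integrals are the terms in the Taylor expansion of a CDE (Chen, 1957; Lyons, 1998; Levin et al., 2013).

Horvath et al. (2026) asked how fast signature regression learns. For line integrals of smooth coefficient functions along a diffusion, they found the sharp polynomial decay of the error in the truncation level $K$. They obtained geometric decay for analytic coefficients, and deduced consistency of three regression procedures. The obstacle they identify is that the dictionary grows exponentially in $K$. They leave more general functionals, structured dictionaries and adaptive feature selection open.

For the response of a nonlinear CDE, this leaves a basic question. Can it be learned at a polynomial rate in the sample size, by a procedure that runs in polynomial time?

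We answer this question for compact state spaces, in three steps. First, we show that enlarging or pruning a fixed dictionary cannot succeed (Theorem 1). Second, we show that finitely many correlations between the label and the signature of the *future* input determine the relevant part of the hidden state, with a Lipschitz bound that is uniform in time (Proposition 1). Third, we learn these correlations forward in time by a sequence of least-squares problems. The resulting estimator attains the parametric rate up to a factor $n^{o(1)}$, in almost linear time (Theorems 2 and 3). It does not know the state space, its dimension, the vector fields or the law of the input.

**Related Literature.** One line of work studies regression that is linear in the signature. Fermanian (2022) and Guo et al. (2025) assume an exact finite expansion. Bleistein et al. (2023) apply a signature LASSO to CDEs, with bounds that involve the remainder of the Taylor expansion. Abi Jaber et al. (2026) obtain factorial truncation rates under a growth condition on the coefficients. Bayer and Kellermann (2026) prove an excess risk of order $n^{-1/2}$ for signature kernel ridge regression when the target lies in the kernel's Hilbert space. Theorem 1 shows that none of these approaches extends to all analytic CDEs. Its proof uses the dimension-counting method of Barron (1993) and Kamath et al. (2020).

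A second line fits nonlinear recurrent models, such as neural CDEs (Kidger et al., 2020) and their versions with windowed signatures (Morrill et al., 2021). Generalization bounds are available (Bleistein and Guilloux, 2024), but training is a nonconvex problem. To our knowledge, no polynomial-time method was known to achieve a polynomial rate for the systems considered here.

Our estimator borrows from a third line. Correlating the output with polynomials of a random input goes back to Wiener; see Lee and Schetzen (1965). Describing a hidden state by predictions about the future is the idea of predictive state representations (Littman et al., 2001; Hsu et al., 2012; Hefny et al., 2015). The closest algorithm is the forward training of Sun et al. (2016), which also uses one regression and one fresh batch per time step. They assume finite-order observability, and their finite-sample bound compares each stage with the best predictor acting on the *learned* states. We prove the required observability, work with one terminal label in continuous time, and control the propagation of error through a growing number of stages.

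Finally, the use of Noetherian and subanalytic finiteness for observability comes from control theory (Gauthier and Kupka, 2001; Sontag, 2002). Moving a local description along an orbit is in the spirit of the realization theory of Sussmann (1977).

Section 2 introduces the model. Section 3 gives the lower bounds, Section 4 the estimator and its rate, and Section 5 concludes. All proofs are in the appendices. The paper is theoretical and reports no experiments.

**Notation**: We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for $L^2$ norms. The class $C_b^\infty$ consists of smooth functions that are bounded together with all their derivatives. Positive constants $c,C$ may change from line to line and never depend on $n$.

## 2 Preliminaries

### 2.1 Signature

Let $X$ be a continuous semimartingale in $\mathbb R^d$ on $[0,1]$, with filtration $(\mathcal F_t)$, and put $X^0_t=t$. For a word $w=i_1\cdots i_k$ in the letters $0,\dots,d$, let

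$$S^w_{s,t}=\int_{s<t_1<\dots<t_k<t}\circ\, dX^{i_1}_{t_1}\cdots\circ dX^{i_k}_{t_k},\qquad S^\emptyset_{s,t}=1 .$$

The length of $w$ is $|w|=k$. Its weight $\|w\|$ counts the letter $0$ twice and every other letter once. By the shuffle identity, products of coordinates on one interval are linear combinations of coordinates. By Chen's identity, the signature on a union of adjacent intervals is computed from the signatures on the pieces.

### 2.2 Path Regression for Controlled Systems

The input $X$, the hidden state $Y$ and the label $Z$ satisfy

$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad X_0=x_0, \tag{1}$$

$$dY_t=V_0(t,Y_t)\,dt+\sum_{i=1}^dV_i(t,Y_t)\circ dX^i_t,\qquad Y_0=y_0, \tag{2}$$

$$Z=F(X)+\varepsilon,\qquad F(X):=f(Y_1). \tag{3}$$

Here $B$ is a $d$-dimensional Brownian motion. The state lives on a compact submanifold $\mathcal M$ of a Euclidean space, without boundary. The vector fields $V_i$ and the function $f$ are smooth.

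We observe $n$ independent copies of $(X,Z)$. The risk of an estimator is $\mathcal R(\widehat F)=\mathbb E|\widehat F(X)-F(X)|^2$, where $X$ is a new path.

**Assumption 1.** *The coefficients $b,\sigma$ belong to $C_b^\infty$, and $\sigma\sigma^\top\succeq cI_d$. The noise satisfies $\mathbb E[\varepsilon\mid X]=0$ and $\mathbb E[\varepsilon^2\mid X]\le C$.*

**Assumption 2.** *At least one of the following holds.*

*(A) $\mathcal M$ and $f$ are real-analytic, and $V_0,\dots,V_d$ are real-analytic on a neighbourhood of $[0,1]\times\mathcal M$.*

*(O) For some $\nu$, the functions $V_{i_1}\cdots V_{i_k}f$ with $0\le k\le\nu$ and $1\le i_1,\dots,i_k\le d$, where the fields are frozen at $t=1$, form an embedding of $\mathcal M$.*

***Remark.*** Condition (O) holds on an open dense set of smooth systems. Indeed, by Takens (1981, Theorem 3), the map $(f,Vf,\dots,V^{2\dim\mathcal M}f)$ is an embedding for generic pairs $(V,f)$, and embeddings form an open set.

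Condition (A) allows degenerate and unobservable systems. Examples are networks of driven oscillators, developments of the path in compact Lie groups, and neural CDEs with analytic activations on spheres or tori. Assumption 1 covers binary labels with success probability $F(X)$.

## 3 Limits of Fixed Signature Dictionaries

### 3.1 A Motivating Example: A System on the Circle

Let $X=B$ be two-dimensional. For a smooth function $a:[0,1]\to[\frac12,\frac32]$, consider

$$d\Theta_t=a(t)(1+\cos\Theta_t)\circ dB^1_t+\sin\Theta_t\circ dB^2_t,\qquad\Theta_0=0,\qquad F_a=\sin\Theta_1 . \tag{4}$$

The functions $f=\sin\Theta$, $V_2f=\sin\Theta\cos\Theta$ and $V_1f=a(1)\cos\Theta\,(1+\cos\Theta)$ embed the circle. So (O) always holds, and (A) holds when $a$ is analytic.

When $B^2$ makes a large excursion, the flow magnifies the earlier effect of $B^1$. This puts mass on Wiener chaoses of high order, in directions that are very sensitive to $a$.

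### 3.2 Lower Bounds

**Definition 1.** *An estimator is a* dictionary method *if, for some fixed $A$ and every $n\ge2$, it lies in the span of at most $n^A$ square-integrable path functionals that are chosen without the labels. The functionals may depend on the training paths. Their coefficients may depend on all the data in any way.*

This includes OLS, ridge and LASSO on polynomially many signature coordinates, and random feature methods. By the representer theorem it also includes kernel ridge regression with the untruncated signature kernel.

**Theorem 1.** *Consider the systems (4), with any noise satisfying Assumption 1.*

*(i) For $a\equiv1$ and $K\ge2$, the squared $L^2$ distance from $F_a$ to the span of $\{S^w_{0,1}:|w|\le K\}$ is at least $c\exp(-C\log^2K)$.*

*(ii) For every dictionary method and every $\gamma>0$, there is an analytic $a$ such that $\mathcal R(\widehat F)\ge n^{-\gamma}$ for all large $n$.*

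*(iii) For every dictionary method, there is one smooth $a$ such that, for every $\gamma>0$, $\mathcal R(\widehat F)\ge n^{-\gamma}$ for all large $n$.*

Part (i) shows that the geometric rate for analytic line integrals in Horvath et al. (2026) fails for analytic CDEs. A full signature of polynomial dimension has $K=O(\log n)$, so its risk is at least $\exp\{-C(\log\log n)^2\}$. Parts (ii) and (iii) show that a fast method must use the labels to build its features.

## 4 Statistical Theory for Recursive Signature Regression

### 4.1 Predictive States

Fix a level $m$, and let $p$ be the number of words of length at most $m$. Let $F_{t,x,y}$ be the value of $f(Y_1)$ when (1)–(2) start from $(x,y)$ at time $t<1$. Define the *predictive state*

$$u(t,x,y)=\mathbb E\Big[F_{t,x,y}\,\big((1-t)^{-\|w\|/2}S^w_{t,1}\big)_{|w|\le m}\Big]\in\mathbb R^p .$$

Although $Y_t$ is hidden, $u(t,X_t,Y_t)$ is the conditional mean, given $\mathcal F_t$, of the label times the rescaled future signature. It can therefore be estimated by regression.

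**Proposition 1.** *Under Assumptions 1 and 2, there are $m_*$ and $C$ such that, for all $m\ge m_*$, $t\in[0,1)$, $x\in\mathbb R^d$ and $y,y'\in\mathcal M$,*

$$\|F_{t,x,y}-F_{t,x,y'}\|\le C\,|u(t,x,y)-u(t,x,y')| .$$

Thus a fixed signature level suffices to *distinguish* states, although Theorem 1 shows that very high levels are needed to *approximate* the response. It is essential that the bound is Lipschitz. A Hölder bound would deteriorate at each stage of the recursion below.

### 4.2 The Estimator

Choose integers $m,q\ge1$ and $\ell\ge2$, and set

$$\eta=n^{-1/q},\qquad\theta=n^{-1/\ell},\qquad L_n=\log n,\qquad N=\lceil\theta^{-1}\log\theta^{-1}\rceil .$$

For $0\le k\le N$ let $\tau_k=(1-\theta)^k$ and $t_k=1-\tau_k$, and let $t_{N+1}=1$. For large $n$ we have $\theta/2\le\tau_N\le\theta$. The regression targets are

$$\Psi_k=Z\,\big(\tau_k^{-\|w\|/2}S^w_{t_k,1}\big)_{|w|\le m}\quad(0\le k\le N),\qquad\Psi_{N+1}=Z .$$

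Partition $[-L_n,L_n]^{d+p}$ into $\lceil2L_n/\eta\rceil^{d+p}$ equal cubes. Let $\mathcal P$ be the space of functions that are polynomials of degree at most $q$ on each cube and vanish outside the box. Split the sample into $N+2$ batches of size $n'=\lfloor n/(N+2)\rfloor$. *Clipping* means projecting each coordinate onto $[-L_n,L_n]$.

1. Let $\widehat U_0$ be the clipped average of $\Psi_0$ over batch $0$.
2. For $k=0,\dots,N$, use batch $k+1$ to regress each coordinate of $\Psi_{k+1}$, by minimum-norm least squares, on the span of
$$P(X_{t_k},\widehat U_k)\,S^w_{t_k,t_{k+1}},\qquad P\in\mathcal P,\quad|w|\le\ell. \tag{5}$$
Let $\widehat U_{k+1}$ be the clipped fit. It is a functional of the path up to time $t_{k+1}$.
3. Return $\widehat F_{m,q,\ell}=\widehat U_{N+1}$.

Future signatures are used only in training. Prediction is a single forward pass along the new path.

### 4.3 Convergence Rate

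**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. For every $m\ge m_*$ with $m\ge1$ and every $q\ge1$, there is $\ell_*$ such that, for each fixed $\ell\ge\ell_*$,*

$$\mathcal R(\widehat F_{m,q,\ell})=O\big(n^{-1+(d+p+1)/q}\big).$$

Since $p$ does not depend on $q$, the exponent can be made arbitrarily close to $-1$. The tuning parameters can also be chosen from the data. We count real arithmetic operations and comparisons, and take the window signatures of the training paths as input.

**Theorem 3.** *For every $\delta>0$ there is an estimator $\widehat F$, depending only on $d$ and $\delta$, that is computed in $O(n^{1+\delta})$ operations and has the following property. For every model satisfying Assumptions 1 and 2,*

$$\mathcal R(\widehat F)=O(n^{-1+\gamma})\qquad\text{for every }\gamma>0 .$$

The exponent $1$ cannot be improved, even when $f$ is an unknown constant and the noise is Gaussian. Theorem 3 applies in particular to every system in Theorem 1.

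***Remark.*** The level $m_*$ and the implied constants depend on the system and may be large. We do not claim uniformity over balls of $C^s$ coefficients, and do not expect it. Such balls contain rescaled periodic neurons $\cos(\omega\int a\,dB)$, for which efficient learning is believed to be impossible (Song et al., 2021).

## 5 Conclusion

For nonlinear controlled systems, the speed at which signatures learn depends on how they are used. No label-independent dictionary of polynomial size has a common polynomial rate over analytic systems. Signatures of bounded level, combined through learned predictive states, achieve $n^{-1+o(1)}$ in almost linear time.

Three questions are left open. The first is the extension to noncompact state spaces, which would include unbounded line integrals. The second is the best rate attainable in polynomial time under finite smoothness. The third is the case of non-Markovian inputs, such as fractional Brownian motion.

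# Supplementary Appendices

## A Theoretical Details for Section 3

### A.1 Proof of Theorem 1

***Proof.*** We isolate one chaos component of $F_a$, show that it is not too small, and show that it is almost orthogonal for different $a$.

**Step 1: a large chaos component.** The process $y=\tan(\Theta/2)$ solves $dy=a\,dB^1+y\circ dB^2$. Hence

$$y_1=\int_0^1g_a\,dB^1,\qquad g_a(t)=a(t)e^{B^2_1-B^2_t},\qquad F_a=\frac{2y_1}{1+y_1^2}=2\int_0^\infty e^{-s}\sin(sy_1)\,ds .$$

Condition on $B^2$, and let $\rho_a$ be the $L^2[0,1]$ norm of $g_a$. For a standard normal $\zeta$, the normalized Hermite polynomials satisfy $\mathbb E[e^{\mathrm iv\zeta}H_k(\zeta)]=(\mathrm iv)^ke^{-v^2/2}/\sqrt{k!}$. For odd $k$, the $k$th chaos component of $F_a$ in $B^1$ is therefore $\pm c_k(\rho_a)H_k(y_1/\rho_a)$, where

$$c_k(\rho)=\frac2{\rho\sqrt{k!}}\int_0^\infty e^{-v/\rho}v^ke^{-v^2/2}\,dv .$$

We have $c_k\le1$ because $|F_a|\le1$.

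Let $E_k$ be the event that $|B^2_t-(t-\frac12)_+\log k|\le1$ for all $t$. The Cameron–Martin formula and symmetry give $\mathbb P(E_k)\ge ce^{-(\log k)^2/4}$. On $E_k$, the factor $e^{B^2_1-B^2_t}$ is at most $e^2\sqrt k$ on $[0,1]$ and at least $e^{-2}\sqrt k$ on $[0,\frac12]$. Thus $\rho_a\asymp\sqrt k$.

For $v\in[\sqrt k,\sqrt k+1]$, Stirling's formula gives $v^ke^{-v^2/2}\ge ck^{-1/4}\sqrt{k!}$. Hence $c_k(\rho_a)\ge ck^{-3/4}$ on $E_k$.

Let $\Pi_k$ be the orthogonal projection that takes the $k$th chaos in $B^1$ and multiplies by $1_{E_k}$. Put $G_a=\Pi_kF_a$. Uniformly in $a$,

$$\|G_a\|^2\ge ck^{-3/2}e^{-(\log k)^2/4}. \tag{A.1}$$

Signature coordinates of length at most $K$ have chaos order at most $K$, so $\Pi_k$ annihilates them when $k>K$. Taking the odd $k\in\{K+1,K+2\}$ proves (i).

**Step 2: near orthogonality.** Fix $\kappa>0$ and numbers $\alpha_j\ge c_\kappa e^{-\kappa j}$ with $\sum_{j\ge1}\alpha_j\le\frac12$. Let

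$$a(t)=1+\sum_{j\ge1}\alpha_j\omega_j\cos(4\pi jt),$$

where the $\omega_j$ are independent and uniform on $[0,1]$. Let $a'$ be an independent copy, and let $\vartheta$ be the angle between $g_a$ and $g_{a'}$. On $E_k$,

$$\sin^2\vartheta\ge c\min_s\int_0^{1/2}(a-sa')^2dt\ge c\min_s\Big\{(1-s)^2+\sum_j\alpha_j^2(\omega_j-s\omega_j')^2\Big\}\ge c\sum_j\alpha_j^2(\omega_j-\omega'_j)^2 .$$

Given $B^2$, the two Hermite polynomials have inner product $\cos^k\vartheta$. Consequently

$$\langle G_a,G_{a'}\rangle^2\le\exp\Big\{-ck\sum_j\alpha_j^2(\omega_j-\omega'_j)^2\Big\}.$$

The $j$th factor has expectation at most $\min\{1,C/(\alpha_j\sqrt k)\}$. For large $k$, this is at most $k^{-1/4}$ whenever $j\le(\log k)/(8\kappa)$. Hence, for large $k$,

$$\mathbb E_{a,a'}\langle G_a,G_{a'}\rangle^2\le e^{-(\log k)^2/(40\kappa)} .$$

For any orthogonal projection $P$ of rank at most $M$, Cauchy–Schwarz in the Hilbert–Schmidt inner product now gives

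$$\mathbb E_a\|PG_a\|^2=\langle P,\mathbb E_a[G_a\otimes G_a]\rangle_{\rm HS}\le\sqrt M\,e^{-(\log k)^2/(80\kappa)} . \tag{A.2}$$

**Step 3: conclusion.** Let $k$ be the least odd integer with $(\log k)^2\ge80\kappa(A+3)\log n$. Let $P_n$ project onto the image under $\Pi_k$ of the span of the dictionary. The law of $P_n$ does not depend on $a$, so (A.2) gives $\mathbb E_a\mathbb E\|P_nG_a\|^2\le n^{-3}$.

By Markov's inequality and Borel–Cantelli, almost every $a$ satisfies $\mathbb E\|P_nG_a\|^2\le1/n$ for all large $n$. For such $a$ and $n$, (A.1) yields

$$\mathcal R(\widehat F)\ge\|G_a\|^2-\mathbb E\|P_nG_a\|^2\ge n^{-27\kappa(A+3)}-n^{-1}.$$

For (ii), take $27\kappa(A+3)<\min\{\gamma,1\}$ and $\alpha_j=c_\kappa e^{-\kappa j}$. Then $a$ is analytic.

For (iii), take $\alpha_j=ce^{-\sqrt j}$. Then $a$ is smooth, and the argument applies simultaneously to $\kappa=1,\frac12,\frac13,\dots$ $\square$

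## B Theoretical Details for Section 4

Let $\Gamma_t$ be the flow of $V_0$ from time $t$ to time $1$. The process $\Gamma_t(Y_t)$ solves an equation of the form (2) without drift, with fields $(\Gamma_t)_*V_i(t,\cdot)$. Its terminal value and its fields at $t=1$ are unchanged, and analyticity is preserved. **We therefore assume $V_0=0$.**

We use three standard facts.

**(F1)** Consider a Stratonovich system driven by a diffusion with $C_b^\infty$ coefficients. Suppose it consists of equations on compact manifolds and of linear equations, with smooth coefficients. Its solution is smooth in the initial point and in smooth parameters. All derivatives have moments of every order, controlled by the bounds on the coefficients. The solution is continuous in $L^2$ under locally uniform convergence of the coefficients and their derivatives with common bounds (Kunita, 1990, Chapters 4–5).

**(F2)** The stochastic flow $\phi_t$ of (2) consists of diffeomorphisms. It is the limit in probability, uniformly on $\mathcal M$, of the flows driven by piecewise linear interpolations of $X$ (Friz and Victoir, 2010, Chapters 11, 14 and 17).

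**(F3)** Call a set or map *definable* if it is globally subanalytic. Compact analytic manifolds, and the images of analytic maps on them, are definable. A definable surjection has a definable section. The domain of a definable map is a finite disjoint union of definable analytic submanifolds, called cells, on which the map is analytic. For nonempty definable $E$, we have $\dim(\overline E\setminus E)<\dim E$ (van den Dries and Miller, 1994, 1996).

### B.1 Technical Lemmas

Introduce new letters $(i,j)$, with $1\le i\le d$ and $j\ge0$, of weight $2j+1$. Put $W_{(i,j)}(t)=\partial_t^jV_i(t,\cdot)$. For a word $v=v_1\cdots v_k$ in these letters, put $W_v=W_{v_1}\cdots W_{v_k}$, and let $\|v\|$ be the total weight. Given $\nu$, define

$$O=(W_v(1)f)_{\|v\|\le\nu},\qquad\Delta(y,y')=O(y)-O(y') .$$

A vector field acts on a function of $(y,y')$ as the sum of its actions in the two variables.

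**Lemma B.1.** *There are $\nu$ and smooth matrix functions $A_i$ on $[0,1]\times\mathcal M^2$ such that*

$$V_i(t)\Delta=A_i(t,y,y')\,\Delta,\qquad1\le i\le d. \tag{B.1}$$

***Proof.*** Under (O), the map $O$ is an embedding. Hence $V_i(t)O=g_i(t,O)$ for a smooth function $g_i$ on the ambient space. Integrating its gradient along the segment from $O(y')$ to $O(y)$ gives (B.1).

Under (A), let $\widetilde\Delta_v(t,y,y')=W_v(t)f(y)-W_v(t)f(y')$. The derivations $\partial_t$ and $V_i(t)$ send $\widetilde\Delta_v$ to sums of such functions, of weight at most $\|v\|+2$.

Fix a point of $[0,1]\times\mathcal M^2$. The ring of analytic germs there is Noetherian. So the ideal generated by all the $\widetilde\Delta_v$ is generated by those of weight at most some $\nu'$. On a neighbourhood of the point, the finitely many functions of weight at most $\nu'+2$ are analytic combinations of these generators.

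The ideal that the generators span on this neighbourhood is therefore stable under $\partial_t$ and the $V_i$. It contains every $\widetilde\Delta_v$, because $W_{(i,j)}$ is the $j$-fold commutator of $\partial_t$ with $V_i$.

Take a finite cover by such neighbourhoods, let $\nu$ be the largest $\nu'$, and use a partition of unity. The vector $\widetilde\Delta=(\widetilde\Delta_v)_{\|v\|\le\nu}$ then satisfies

$$\partial_t\widetilde\Delta=\widetilde A_0\widetilde\Delta,\qquad V_i\widetilde\Delta=\widetilde A_i\widetilde\Delta,$$

with smooth matrices. The first equation gives $\widetilde\Delta=T\Delta$ for a smooth invertible matrix $T(t,y,y')$. Applying $V_i$ to $\Delta=T^{-1}\widetilde\Delta$ gives (B.1). $\square$

Fix this $\nu$. For two solutions of (2) with the same driver, (B.1) gives

$$d\Delta(Y_t,Y'_t)=\sum_iA_i(t,Y_t,Y'_t)\,\Delta(Y_t,Y'_t)\circ dX^i_t. \tag{B.2}$$

Let $\mathcal G$ be the group generated by the flows of (2) driven by piecewise linear paths on subintervals of $[0,1]$. By (B.2), each element of $\mathcal G$ is bi-Lipschitz for the pseudometric $|\Delta|$. Let $\mathcal K$ be the closure of the orbit $\mathcal Gy_0$.

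For a diffeomorphism $\phi$, let $\Lambda(\phi)\in[1,\infty]$ be the least number such that $\|\phi\|_{C^{q+1}}\le\Lambda(\phi)$ and

$$\Lambda(\phi)^{-1}|\Delta(y,y')|\le|\Delta(\phi y,\phi y')|\le\Lambda(\phi)\,|\Delta(y,y')|\qquad\text{for all }y,y'.$$

**Lemma B.2.** *For each $t$, $\phi_t(\mathcal K)=\mathcal K$ almost surely. All moments of $\Lambda(\phi_t)$ are bounded uniformly in $t$.*

***Proof.*** Elements of $\mathcal G$ map the compact set $\mathcal K$ onto itself. This property passes to uniform limits, so (F2) gives the first claim.

The fundamental matrix of (B.2) and its inverse solve linear equations. By (F1) and the Sobolev embedding theorem, their suprema over $(y,y')\in\mathcal M^2$ have all moments. The same argument applies to $\|\phi_t\|_{C^{q+1}}$. $\square$

The set $O(\mathcal M)$ may be singular. The next lemma shows that the relevant part of it has a smooth chart at $O(y_0)$.

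**Lemma B.3.** *There are $d_0\ge0$, $c_0>0$ and a smooth map $\chi$ from the closed unit ball of $\mathbb R^{d_0}$ to $\mathcal M$ with the following properties.*

*(i) $\Delta(\chi(0),y_0)=0$ and $|\Delta(\chi(z),\chi(z'))|\ge c_0|z-z'|$.*

*(ii) If $y\in\mathcal K$ and $|\Delta(y,y_0)|<c_0$, then $\Delta(y,\chi(z))=0$ for some $z$.*

***Proof.*** Under (O), take a coordinate chart at $y_0$.

Under (A), choose a compact definable set $\mathcal N$ of least dimension $d_0$ with $O(\mathcal K)\subset\mathcal N\subset O(\mathcal M)$. Choose a definable section $s:\mathcal N\to\mathcal M$ of $O$, and partition $\mathcal N$ into cells on which $s$ is analytic.

Let $E$ be the closure of the union of all cells of dimension less than $d_0$ and of the frontiers of all cells. Then $E$ is a compact definable subset of $\mathcal N$, and it is empty or has dimension less than $d_0$. By minimality, $E$ does not contain $O(\mathcal K)$. Since $E$ is closed, there is $\psi\in\mathcal G$ with $O(\psi y_0)\notin E$.

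Near this point, $\mathcal N$ coincides with a single cell of dimension $d_0$. Let $\kappa$ be a smooth bi-Lipschitz parametrization of a neighbourhood of the point in that cell, with $\kappa(0)=O(\psi y_0)$. Put $\chi=\psi^{-1}\circ s\circ\kappa$.

Since $O\circ s\circ\kappa=\kappa$ and $\psi$ is bi-Lipschitz for $|\Delta|$, property (i) holds. If $y\in\mathcal K$ and $|\Delta(y,y_0)|$ is small, then $O(\psi y)$ lies in $\mathcal N$ and is close to $\kappa(0)$. So it equals $\kappa(z)$ for some $z$, which gives (ii). $\square$

We also need a least-squares bound whose leading constant is close to one. The leave-one-out argument follows the approach of Forster and Warmuth (2002).

**Lemma B.4.** *Let $(\xi,\Psi)$ be a random pair with $\Psi$ real. Suppose that $g_0(\xi)=\mathbb E[\Psi\mid\xi]$ satisfies $|g_0|\le L_n$, and that $\operatorname{Var}(\Psi\mid\xi)\le s^2$. Let $\widehat g$ be the clipped minimum-norm least-squares fit, from $n'$ independent copies, in a function space $\mathcal W$ of dimension at most $D$. For $0<\theta\le\frac12$,*

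$$\mathbb E|\widehat g(\xi)-g_0(\xi)|^2\le(1-\theta)^{-2}\inf_{g\in\mathcal W}\mathbb E|g(\xi)-g_0(\xi)|^2+\frac{4(s^2+L_n^2)D}{\theta n'} .$$

***Proof.*** Take $n'+1$ observations, and let $\Pi$ be their hat matrix. Write $\mathbf g=(g_0(\xi_i))_i$ and $\mathbf e=(\Psi_i)_i-\mathbf g$. Let $\widetilde\Psi_i$ be the unclipped prediction at $\xi_i$ from the other observations. By exchangeability, the risk equals the expected average squared error of the clipped $\widetilde\Psi_i$.

Replacing $\Psi_i$ by $\widetilde\Psi_i$ makes the leave-one-out fit a least-squares fit to all observations. Therefore

$$(1-\Pi_{ii})(\widetilde\Psi_i-\mathbf g_i)=(\Pi\mathbf g-\mathbf g)_i+\sum_{j\ne i}\Pi_{ij}\mathbf e_j .$$

Given the design, the right side has second moment at most $(\Pi\mathbf g-\mathbf g)_i^2+s^2\Pi_{ii}$. Use this bound when $\Pi_{ii}\le\theta$, noting that clipping reduces the error.

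Since $\operatorname{tr}\Pi\le D$, at most $D/\theta$ indices have $\Pi_{ii}>\theta$. Each contributes at most $4L_n^2$. Finally, $|\Pi\mathbf g-\mathbf g|^2\le\sum_i(g-g_0)^2(\xi_i)$ for every $g\in\mathcal W$. Averaging gives the claim. $\square$

### B.2 Proof of Proposition 1

***Proof.*** We rescale the remaining time interval, and compare both sides of the inequality with a weighted version of $\Delta$.

**Step 1: rescaling.** For $r\in[0,1]$ and $s\in[0,1]$, put $t(s)=1-r^2(1-s)$. Let

$$d\bar X_s=r\,b(t(s),x+r\bar X_s)\,ds+\sigma(t(s),x+r\bar X_s)\,dB_s,\qquad d\bar Y_s=r\sum_iV_i(t(s),\bar Y_s)\circ d\bar X^i_s,$$

with $\bar X_0=0$ and $\bar Y_0=y$. Let $\bar S$ be the signature of $(s,\bar X_s)$ on $[0,1]$, and define

$$U(r,x,y)=\mathbb E\big[f(\bar Y_1)(\bar S^w)_{|w|\le m}\big].$$

Brownian scaling gives $u(1-r^2,x,y)=U(r,x,y)$ for $r>0$. By (F1), $U\in C_b^\infty([0,1]\times\mathbb R^d\times\mathcal M)$.

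Put $\Delta^r=(r^{\|v\|}\Delta_v)_{\|v\|\le\nu}$, so that $r^\nu|\Delta|\le|\Delta^r|\le|\Delta|$. We claim that

$$rV_i(t(s))\,\Delta^r=\{H_i(s)+rR_i(r,s,y,y')\}\,\Delta^r, \tag{B.3}$$

where $R_i$ is smooth and

$$(H_i(s)\xi)_v=\sum_{j:\ \|v\|+2j+1\le\nu}\frac{(s-1)^j}{j!}\,\xi_{(i,j)v} .$$

To see this, let $J$ be the number of terms in the sum, so that $\|v\|+2J+1\ge\nu+1$. Taylor's formula in $t$, applied to (B.1), gives

$$V_i(t)\Delta_v=\sum_{j<J}\frac{(t-1)^j}{j!}\Delta_{(i,j)v}+(t-1)^J\widetilde A\,\Delta$$

with a smooth row vector $\widetilde A$. Substitute $t-1=r^2(s-1)$ and multiply by $r^{\|v\|+1}$. The last term is then a smooth multiple of $r^{\nu+1}\Delta$. Since $r^\nu\Delta=\operatorname{diag}(r^{\nu-\|v\|})\Delta^r$, (B.3) follows.

Let $\bar Y'$ start from $y'$. By (B.3), $\Delta^r(\bar Y_s,\bar Y'_s)$ solves a linear equation whose coefficients are smooth up to $r=0$. Let $\Xi(r,x,y,y')$ be the row of its fundamental matrix at $s=1$ that is indexed by the empty word. Then

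$$\delta F:=f(\bar Y_1)-f(\bar Y'_1)=\Xi\,\Delta^r(y,y'). \tag{B.4}$$

By (F1), $\Xi$ and all its derivatives have uniformly bounded moments. In particular, $\|\delta F\|\le C|\Delta^r|$.

**Step 2: the bound $\|\delta F\|\ge c|\Delta^r|$.** At $r=0$ we have $\bar X=\sigma(1,x)B$. For $v=(i_1,j_1)\cdots(i_k,j_k)$,

$$\Xi_v=\int_{0<s_1<\dots<s_k<1}\prod_{l=1}^k\frac{(s_l-1)^{j_l}}{j_l!}\circ d\bar X^{i_1}_{s_1}\cdots\circ d\bar X^{i_k}_{s_k} .$$

The top chaos component of $\Xi_v$ is the Itô integral with the same kernel. These kernels are linearly independent and $\sigma(1,x)$ is invertible. Looking at the longest words in a linear combination shows that the $\Xi_v$ are linearly independent.

The matrices $\sigma(1,x)$ lie in a compact set of invertible matrices. So the Gram matrix of the $\Xi_v$ is uniformly positive definite at $r=0$. Since $\partial_r\Xi$ is bounded in $L^2$, the desired bound holds for all $r\le r_0$, for some $r_0>0$.

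For $r>r_0$, return to the original time scale and condition at $t_*=1-r_0^2$. The case already proved gives

$$\|\delta F\|^2\ge c\,\mathbb E|\Delta(Y_{t_*},Y'_{t_*})|^2 .$$

The Itô form of (B.2) has bounded coefficients, so $\frac d{dt}\mathbb E|\Delta|^2\ge-C\,\mathbb E|\Delta|^2$. The right side above is therefore at least $c|\Delta(y,y')|^2\ge c|\Delta^r(y,y')|^2$.

**Step 3: finitely many words suffice.** We show that for some $m_*$, and hence for all $m\ge m_*$,

$$|U(r,x,y)-U(r,x,y')|\ge c\,|\Delta^r(y,y')|\qquad\text{for all }r,x,y,y'. \tag{B.5}$$

Suppose not. Then there is a sequence of points $(r,x,y,y')$ with $\Delta^r\ne0$ along which $\mathbb E[\delta F\,\bar S^w]/|\Delta^r|\to0$ for every word $w$.

Pass to a subsequence along which $r$, $y$, $y'$ and $\Delta^r/|\Delta^r|$ converge. By Arzelà–Ascoli, we may also assume that $b(\cdot,x+\cdot)$ and $\sigma(\cdot,x+\cdot)$ converge locally uniformly with all derivatives. By (F1) and (B.4), each $\bar S^w$ converges in $L^2$, and $\delta F/|\Delta^r|$ converges in $L^2$ to some $G_\infty$.

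Step 2 gives $G_\infty\ne0$. However, $G_\infty$ is orthogonal to the whole signature of the limiting diffusion $\bar X$. It is also measurable with respect to $\bar X$, since the limiting diffusion matrix is invertible.

The variables $\int_0^1s^j\,d\bar X^i_s$ are multiples of signature coordinates. They generate $\sigma(\bar X)$ and have exponential moments of all orders. By the shuffle identity, $G_\infty$ is orthogonal to all polynomials in them. Summing power series, it is orthogonal to all complex exponentials of their finite linear combinations. Hence $G_\infty=0$, a contradiction.

Together, (B.4) and (B.5) prove the proposition. $\square$

### B.3 Local Polynomial Approximation

Fix $m\ge m_*$. Let $\mathcal J$ be the class of scalar or vector functions $G\in C_b^\infty([0,1]\times\mathbb R^d\times\mathcal M)$ for which

$$G(r,x,y)-G(r,x,y')=E(r,x,y,y')\,\Delta^r(y,y')\qquad\text{for some }E\in C_b^\infty .$$

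It contains $f$, and by (B.4) it contains $U$. It is stable under $r\partial_{x_i}$. It is stable under $r\partial_r$, because $r\partial_r\Delta^r=\operatorname{diag}(\|v\|)\Delta^r$. It is stable under $rV_i(1-r^2)$, by (B.3) with $s=0$.

Write $\mu(x,y)=(x,U(r,x,y))$, suppressing $r$. Since $U$ is Lipschitz in $x$, (B.5) gives

$$|\mu(x,y)-\mu(x',y')|\ge c\,\{|x-x'|+|\Delta^r(y,y')|\}. \tag{B.6}$$

Each $G\in\mathcal J$ therefore has a constant $\lambda_G\ge1$, independent of $r$, such that

$$|G(r,\xi)-G(r,\xi')|\le\lambda_G\,|\mu(\xi)-\mu(\xi')|,\qquad\xi,\xi'\in\mathbb R^d\times\mathcal M. \tag{B.7}$$

Define the set of well-conditioned states

$$\mathcal Y=\{\phi(y_0):\ \phi\text{ is a diffeomorphism},\ \phi(\mathcal K)=\mathcal K,\ \Lambda(\phi)\le1/\theta\}\subset\mathcal K .$$

It contains $y_0$ for large $n$.

**Lemma B.5.** *There is $\ell_0$, depending only on $q$ and $\nu$, with the following property. Let $\ell\ge\ell_0$ and $G\in\mathcal J$. For all large $n$ and every $r\in[\sqrt{\theta/2},1]$, there is a function $P$ with coordinates in $\mathcal P$ such that $|P|\le\sup|G|+1$ and*

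$$|P(\widehat\mu)-G(r,\xi)|\le4\lambda_G\,|\widehat\mu-\mu(\xi)|+1/n$$

*for all $\widehat\mu\in[-L_n,L_n]^{d+p}$ and $\xi\in\mathbb R^d\times\mathcal Y$.*

***Proof.*** Write $\lambda=\lambda_G$ and $G(\xi)=G(r,\xi)$. Let $h=\sqrt{d+p}\,\eta$, which bounds the diameter of each cube.

**Step 1: a polynomial near a well-conditioned state.** Fix $\xi_0=(x',\phi(y_0))\in\mathbb R^d\times\mathcal Y$, and put $\mu_0=\mu(\xi_0)$. We construct a polynomial $P_0$ of degree at most $q$ such that:

- (a) $P_0(\mu_0)=G(\xi_0)$, and $P_0$ is $2\lambda$-Lipschitz on the ball of radius $6h$ around $\mu_0$;
- (b) $|P_0(\mu(\xi))-G(\xi)|\le1/n$ whenever $\xi\in\mathbb R^d\times\mathcal K$ and $|\mu(\xi)-\mu_0|\le6h$.

For $\zeta=(x,z)$, let $\Phi(\zeta)=(x'+x,\phi(\chi(z)))$. Put $\widetilde\mu=\mu\circ\Phi$ and $\widetilde G=G\circ\Phi$. Since $\mu$ and $G$ agree at states with $\Delta=0$, we have $\widetilde\mu(0)=\mu_0$ and $\widetilde G(0)=G(\xi_0)$.

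The derivatives of $\widetilde\mu$ and $\widetilde G$ of orders $1,\dots,q+1$ are bounded by $C\theta^{-q-1}$. By (B.6), Lemma B.3(i) and $r^\nu\ge c\theta^\nu$,

$$|\widetilde\mu(\zeta)-\widetilde\mu(\zeta')|\ge c\,\theta^{\nu+1}|\zeta-\zeta'|. \tag{B.8}$$

Let $J=\nabla\widetilde\mu(0)$, and let $J^+$ be its Moore–Penrose inverse. Then $J$ is injective and $J^+$ has operator norm at most $C\theta^{-\nu-1}$. By (B.7), $|\nabla\widetilde G(0)\zeta|\le\lambda|J\zeta|$. As $JJ^+$ is an orthogonal projection, $\nabla\widetilde G(0)J^+$ has operator norm at most $\lambda$.

The map $\pi(\zeta)=J^+(\widetilde\mu(\zeta)-\mu_0)$ has derivative equal to the identity at $0$. Let $\mathcal T$ be the Taylor polynomial of degree $q$ of $\widetilde G\circ\pi^{-1}$ at $0$. Define

$$P_0(\mu)=\mathcal T\big(J^+(\mu-\mu_0)\big).$$

The coefficients of $\mathcal T$ are universal polynomials, of degree bounded in terms of $q$, in the derivatives of $\widetilde G$ and $\pi$ at $0$. Moreover, $P_0\circ\widetilde\mu-\widetilde G$ vanishes to order $q$ at $0$. So there is $\beta_0=\beta_0(q,\nu)$ such that

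$$|P_0(\widetilde\mu(\zeta))-\widetilde G(\zeta)|\le C\theta^{-\beta_0}|\zeta|^{q+1},\qquad|\nabla P_0(\mu)-\nabla P_0(\mu_0)|\le C\theta^{-\beta_0}|\mu-\mu_0| \tag{B.9}$$

for $|\zeta|\le1$ and $|\mu-\mu_0|\le1$.

Put $\beta=\beta_0+(q+1)(\nu+1)$ and choose $\ell_0>q\beta$. Then $\theta^{-\beta}\eta\to0$. Since $\nabla P_0(\mu_0)=\nabla\widetilde G(0)J^+$, the second bound in (B.9) gives (a).

Now let $\xi=(x'',y)$ be as in (b). By (B.6),

$$|\Delta(\phi^{-1}y,y_0)|\le C\theta^{-\nu-1}\eta<c_0 .$$

Also $\phi^{-1}y\in\mathcal K$. Lemma B.3(ii) gives $z$ with $\Delta(\phi^{-1}y,\chi(z))=0$, and hence $\Delta(y,\phi(\chi(z)))=0$.

For $\zeta=(x''-x',z)$ we thus have $\mu(\xi)=\widetilde\mu(\zeta)$ and $G(\xi)=\widetilde G(\zeta)$. By (B.8), $|\zeta|\le C\theta^{-\nu-1}\eta$. The first bound in (B.9) is then at most $C\theta^{-\beta}\eta^{q+1}=o(1/n)$. This proves (b).

**Step 2: the choice on each cube.** Fix a cube $Q$, and let $\rho$ be its distance from $\mu(\mathbb R^d\times\mathcal Y)$. Choose $\xi_0\in\mathbb R^d\times\mathcal Y$ with $\operatorname{dist}(\mu(\xi_0),Q)\le\rho+h$, and put $\mu_0=\mu(\xi_0)$. Every $\widehat\mu\in Q$ satisfies $|\widehat\mu-\mu_0|\le\rho+2h$.

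If $\rho\ge h$, let $P$ equal the constant $G(\xi_0)$ on $Q$. Then $|\widehat\mu-\mu_0|\le3|\widehat\mu-\mu(\xi)|$, and (B.7) gives the claim.

If $\rho<h$, let $P=P_0$ on $Q$. Now $|\widehat\mu-\mu_0|\le3h$. When $|\mu(\xi)-\mu_0|\le6h$, the claim follows from (a) and (b). Otherwise $|\widehat\mu-\mu_0|\le|\widehat\mu-\mu(\xi)|$, and

$$|P(\widehat\mu)-G(\xi)|\le2\lambda|\widehat\mu-\mu_0|+\lambda|\mu_0-\mu(\xi)|\le4\lambda|\widehat\mu-\mu(\xi)| .$$

In both cases $|P|\le\sup|G|+6\lambda h$ on $Q$. $\square$

### B.4 Proof of Theorem 2

***Proof.*** Throughout, $\ell\ge\ell_0$ and $n$ is large. We write $C_*$ for constants that depend on the model and on $m$, but **not on $q$ or $\ell$**. Other constants may depend on $q$ and $\ell$.

Put $U_k=\mathbb E[\Psi_k\mid\mathcal F_{t_k}]$. The Markov property gives $U_k=u(t_k,X_{t_k},Y_{t_k})$ for $k\le N$, and $U_{N+1}=F$. The $U_k$ and the conditional variances of the $\Psi_k$ are bounded uniformly in $k$ and $n$. Let $e_k=\widehat U_k-U_k$, evaluated on a new path.

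**Step 1: expansion on one window.** Let $\mathcal V_0=\partial_t$ and $\mathcal V_i=\partial_{x_i}+V_i(t,\cdot)$. For $w=i_1\cdots i_j$, put $\mathcal V_w=\mathcal V_{i_1}\cdots\mathcal V_{i_j}$. With $r=\sqrt{1-t}$, define $G_w=r^{\|w\|}\mathcal V_wu$. Then

$$G_\emptyset=U,\qquad G_{iw}=r\mathcal V_iG_w\quad(i\ge1),\qquad G_{0w}=-\tfrac12(r\partial_r-\|w\|)G_w .$$

By induction, every $G_w$ belongs to $\mathcal J$.

Fix $k<N$, and put $\widetilde S^w=\tau_k^{-\|w\|/2}S^w_{t_k,t_{k+1}}$. Iterating the Stratonovich chain rule gives

$$U_{k+1}=U_k+\sum_{1\le|w|\le\ell}G_w(\sqrt{\tau_k},X_{t_k},Y_{t_k})\,\widetilde S^w+R_k. \tag{B.10}$$

The remainder $R_k$ is a sum of iterated integrals over words $w$ of length $\ell+1$, with innermost integrand $\mathcal V_wu$.

On a window of length $h\le1$, such an integral with innermost integrand $g(t,X_t,Y_t)$ has conditional $L^2$ norm at most

$$C_w\,h^{\|w\|/2}\Big(\sup|g|+\sqrt h\,\max_{i\ge1}\sup|\mathcal V_ig|\Big).$$

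This follows by induction on $|w|$, from the Itô form of the integrals and the boundedness of $b$ and $\sigma$. Here $h=\theta\tau_k$, and $|\mathcal V_wu|\le C_w\tau_k^{-\|w\|/2}$ on the window. Hence

$$\mathbb E|R_k|^2\le C\theta^{\ell+1}=\frac{C\theta}n,\qquad\mathbb E\big[|\widetilde S^w|^2\mid\mathcal F_{t_k}\big]\le C_w\theta^{\|w\|},\qquad\big|\mathbb E[\widetilde S^i\mid\mathcal F_{t_k}]\big|\le C_*\theta. \tag{B.11}$$

The last bound is for single letters $i\ge1$, and holds because $b$ is bounded.

**Step 2: a comparison function.** Let $P_w$ be given by Lemma B.5 for $G_w$ and $r=\sqrt{\tau_k}$. Define

$$g=\widehat U_k+\sum_{1\le|w|\le\ell}P_w(X_{t_k},\widehat U_k)\,\widetilde S^w$$

when $X_{t_k}\in[-L_n,L_n]^d$, and $g=0$ otherwise. Since $q\ge1$, each coordinate of $g$ lies in the span of (5).

Let $\Omega_k\in\mathcal F_{t_k}$ be the event that $X_{t_k}\in[-L_n,L_n]^d$ and $\Lambda(\phi_{t_k})\le1/\theta$. Lemma B.2 and the Gaussian tails of $X$ give $\mathbb P(\Omega_k^c)\le Cn^{-2}$, uniformly in $k$.

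On $\Omega_k$ we have $Y_{t_k}\in\mathcal Y$ almost surely. By (B.10) and Lemma B.5,

$$g-U_{k+1}+R_k=e_k+\sum_{1\le|w|\le\ell}E_w\widetilde S^w,\qquad|E_w|\le4\lambda_{G_w}(|e_k|+1/n).$$

Condition on $\mathcal F_{t_k}$ and on batches $0,\dots,k$, which fixes $e_k$ and the $E_w$. Expand the square and use (B.11). On $\Omega_k$, the conditional second moment is at most

$$(1+C_*\theta+C\theta^{3/2})\,(|e_k|+1/n)^2 .$$

Only words of weight one or two contribute at order $\theta$. This is why the coefficient of $\theta$ does not depend on $q$ or $\ell$. For large $n$, the term $C\theta^{3/2}$ is at most $\theta$.

Off $\Omega_k$, the conditional second moment of $g-U_{k+1}+R_k$ is at most $CL_n^2$. Applying the inequality $(s+s')^2\le(1+\theta)s^2+2s'^2/\theta$ twice, we obtain

$$\mathbb E|g-U_{k+1}|^2\le(1+C_*\theta)\,\mathbb E|e_k|^2+C/n. \tag{B.12}$$

**Step 3: propagation of error.** Condition on batches $0,\dots,k$. Apply Lemma B.4 to each coordinate of $\Psi_{k+1}$, with $\xi$ the path up to time $t_{k+1}$. The span of (5) has dimension at most $D=C(L_n/\eta)^{d+p}$, and $n'\ge cn/N$. With (B.12), this gives

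$$\mathbb E|e_{k+1}|^2\le(1+C_*\theta)\,\mathbb E|e_k|^2+C\varpi,\qquad\varpi=\frac{L_n^2DN}{\theta n}.$$

Also $\mathbb E|e_0|^2\le C/n'\le C\varpi$. Since $(1+C_*\theta)^N\le C\theta^{-C_*}$ and $N\le CL_n/\theta$,

$$\mathbb E|e_N|^2\le CN\theta^{-C_*}\varpi\le C\,L_n^{d+p+4}\,n^{-1+(d+p)/q+(C_*+3)/\ell}. \tag{B.13}$$

Choose $\ell_*\ge\max\{\ell_0,2\}$ with $\ell_*>q(C_*+3)$. For $\ell\ge\ell_*$, the right side of (B.13) is $O(n^{-1+(d+p+1)/q})$.

**Step 4: the last window.** Since $f\in\mathcal J$, the functions $G'_w=r^{\|w\|}\mathcal V_wf$ belong to $\mathcal J$. The functions $\mathcal V_wf$ are bounded, so

$$F=\sum_{|w|\le\ell}G'_w(\sqrt{\tau_N},X_{t_N},Y_{t_N})\,\tau_N^{-\|w\|/2}S^w_{t_N,1}+R,\qquad\mathbb E|R|^2\le C\tau_N^{\ell+1}\le C/n .$$

The rescaled signature coordinates have bounded conditional second moments. Replace each $G'_w$ by its approximation from Lemma B.5, and use $\Omega_N$ as in Step 2. This gives a function in the span of (5) whose mean squared distance from $F$ is at most $C(\mathbb E|e_N|^2+1/n)$.

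A final application of Lemma B.4 gives $\mathcal R(\widehat F_{m,q,\ell})\le C(\mathbb E|e_N|^2+\varpi)$. The theorem follows from (B.13). $\square$

### B.5 Proof of Theorem 3

***Proof.*** Let $M_n=\log\log\log n$. On the first half of the sample, compute $\widehat F_{m,q,\ell}$ for all triples with $1\le m,q,\ell\le M_n$ and $\ell\ge\max\{2,2/\delta\}$. On the second half, regress $Z$ on these candidates by minimum-norm least squares, and clip the result. Call this estimator $\widehat F$. For the finitely many $n$ at which it is undefined, set $\widehat F=0$.

Lemma B.4 with $\theta=\frac12$ gives

$$\mathcal R(\widehat F)\le4\min_{m,q,\ell}\mathcal R(\widehat F_{m,q,\ell})+CL_n^2M_n^3/n .$$

Given $\gamma>0$, fix $m\ge\max\{m_*,1\}$. Then fix $q>(d+p+1)/\gamma$, and then $\ell\ge\max\{\ell_*,2/\delta\}$. This triple is among the candidates for all large $n$. Theorem 2 gives $\mathcal R(\widehat F)=O(n^{-1+\gamma})$.

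It remains to count operations. Each candidate has at most $n^{\delta/2+o(1)}$ stages. Each regression separates over the cubes, and only cubes that contain data need to be stored. The number of unknowns per cube and per target coordinate is at most

$$(d+p+1)^q(d+1)^{\ell+1}\le e^{CM_n^2}=n^{o(1)} .$$

Future signatures are obtained from window signatures by Chen's identity. Passing one path through one stage therefore costs $n^{o(1)}$ operations, and fitting a stage costs $n^{o(1)}$ operations per observation in its batch. Summing over paths, stages and candidates gives $n^{1+\delta/2+o(1)}=O(n^{1+\delta})$. $\square$
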